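\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Optimal $L^p$ estimates for fractional Schr\"odinger operators of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(-\Delta)^\alpha+V$ on $\R^n$, where $\alpha>0$ is arbitrary, and let $n_p=n|\frac12-\frac1p|$. For $1<p<\infty$ we prove that the bound $\|e^{-itH}(H+M)^{-\beta}\|_{L^p,L^p}\le C(1+|t|)^\gamma$ holds for every $V$ in the Kato class $K_{2\alpha}(\R^n)$ if and only if $\beta\ge n_p\max\{1,\frac1{4\alpha}\}$ and $\gamma\ge n_p\max\{1,\frac1{2\alpha}\}$. For $p=1,\infty$ the same is true apart from the critical value of $\beta$. The upper bound comes from a weighted $L^2$ estimate for the group. The lower bounds come from explicit potentials.
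\end{abstract}
\end{frontmatter}

\section{Introduction}

Fix $n\ge1$ and $\alpha>0$. This paper concerns the fractional Schr\"odinger equation
\begin{equation}
i\partial_tu=Hu,\qquad u(0)=u_0,\qquad H=(-\Delta)^\alpha+V,
\end{equation}
on $\R^n$, with a real potential in the Kato class $K_{2\alpha}(\R^n)$. For $2\alpha>n$ this class consists of the uniformly locally integrable functions. For $2\alpha\le n$ it is defined by
$$
\lim_{\delta\to0}\sup_x\int_{|x-y|<\delta}w_\alpha(x-y)|V(y)|\,dy=0,\qquad
w_\alpha(x)=\begin{cases}|x|^{2\alpha-n},&2\alpha<n,\\ \ln(2/|x|),&2\alpha=n.\end{cases}
$$
The operator $H$ is defined as a form sum, and $M$ denotes any constant with $H+M\ge1$. We ask for which $\beta,\gamma\ge0$ one has
\begin{equation}\label{main}
\|e^{-itH}(H+M)^{-\beta}\|_{L^p,L^p}\le C(1+|t|)^\gamma,\qquad t\in\R.
\end{equation}
Norms of operators are taken on $L^2\cap L^p$. Put
$$
n_p=n\Big|\frac12-\frac1p\Big|,\qquad
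\beta_p=n_p\max\Big\{1,\frac1{4\alpha}\Big\},\qquad
\gamma_p=n_p\max\Big\{1,\frac1{2\alpha}\Big\}.
$$
Our main results are the following two theorems.

\begin{theorem}\label{thm1}
Let $\alpha>0$ and $V\in K_{2\alpha}(\R^n)$. If $1<p<\infty$, then \eqref{main} holds for $\beta\ge\beta_p$ and $\gamma\ge\gamma_p$. If $p=1$ or $p=\infty$, it holds for $\beta>\beta_p$ and $\gamma\ge\gamma_p$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha>0$, $1\le p\le\infty$ and $\beta,\gamma\ge0$. Suppose that for every $V\in K_{2\alpha}(\R^n)$ there are $M$ and $C$ for which \eqref{main} holds. Then $\beta\ge\beta_p$ and $\gamma\ge\gamma_p$.
\end{theorem}

The table lists the closest earlier results. The endpoint $\beta=n_p$ always requires $1<p<\infty$.
\begin{center}\footnotesize
\begin{tabular}{|l|l|l|}
\hline
Miyachi \cite{Mi} & $V=0$, $\alpha\ne\frac12$ & $\beta=n_p$\\ \hline
Jensen, Nakamura \cite{JN} & $\alpha=1$ & $\beta,\gamma>n_p$\\ \hline
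D'Ancona, Nicola \cite{DN} & $2\alpha>[\frac n2]+1$ & $\beta>n_p$, $\gamma=n_p$\\ \hline
Huang, Wang, Zheng, Duan \cite{HWZD} & $\alpha\in\mathbb N$ or $2\alpha\ge[\frac n2]+1$ & $\beta,\gamma>n_p$\\ \hline
Chen, Duong, Li, Yan \cite{CDLY} & $\alpha\in\mathbb N$ & $\beta=\gamma=n_p$\\ \hline
Chen, Duong, Fan, Li, Yan \cite{CDFLY} & $2\alpha>[\frac n2]+1$ & $\beta=\gamma=n_p$\\ \hline
\end{tabular}
\end{center}
The theorems of \cite{DN,CDLY,CDFLY} are abstract, and apply to $H$ through the heat kernel bounds of \cite{HWZD}. For small $\alpha$, Zhao and Zheng \cite{ZZ} obtained complex time kernel bounds that grow exponentially in time. Merz \cite{Me} recently proved a spectral multiplier theorem for fractional Hardy operators, with a smoothness index that is not claimed to be sharp.

We add three comments.

\textbf{(1).} For $p\neq2$, the exponents $\beta,\gamma>n_p$ of \cite{HWZD} are all admissible exactly when $\alpha\ge\frac12$, in every dimension. In that range the endpoint estimate of \cite{CDLY,CDFLY} holds as well. For $\alpha<\frac12$ a bounded potential can force faster growth in time. For $\alpha<\frac14$ more smoothing is also needed, however fast a polynomial growth one allows.

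\textbf{(2).} For $\alpha=\frac12$ the free group requires only $\beta=(n-1)|\frac12-\frac1p|$, see \cite{Mi}. By Theorem \ref{thm2}, this gain is lost on the Kato class.

\textbf{(3).} One case is left undecided: $p\in\{1,\infty\}$ and $\beta=\beta_p$, when $\alpha<\frac14$ or $\alpha=\frac12$. For the other values of $\alpha$ this endpoint fails for $V=0$ by \cite{Mi}.

Section \ref{sec2} contains the main step towards Theorem \ref{thm1}. Write $a=2\alpha$, $L=H+M$, and
$$
\Gamma_r(x)=r^{-n}\la x/r\ra^{-n-a},\qquad \A_rf=(\Gamma_r*|f|^2)^{1/2}.
$$

\begin{theorem}\label{thm3}
Let $V\in K_{2\alpha}(\R^n)$ and $\phi\in C_c^\infty(0,\infty)$. There is a constant $C$ such that
$$
\A_R\big(e^{-itL}\phi(L/\lambda)f\big)(x)\le C\A_Rf(x),\qquad x\in\R^n,\ f\in L^2,
$$
whenever $\lambda\ge1$, $t\in\R$ and
\begin{equation}\label{radius}
R\lambda^{1/a}\ge(1+\lambda|t|)^{\max\{1,\frac1{2a}\}}+|t|^{1/a}.
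\end{equation}
\end{theorem}

Commutators with weights were used for this problem in \cite{JN,DN,HWZD}. There one commutes $[\frac n2]+1$ times with a coordinate, and this causes the restriction on $\alpha$. We conjugate only once, by the weight $\la x/R\ra^{-(n+a)/2}$. For $a<1$ we also use that a state of high energy has little mass at low frequencies.

In Section \ref{sec3} we sum the dyadic pieces and prove Theorem \ref{thm1}. The summation follows the scheme of Rogers and Seeger \cite{RS}, also used in \cite{CDLY}, with Garsia's inequality \cite{Ga} in place of the sharp maximal function.

Sections \ref{sec4}--\ref{sec6} prove Theorem \ref{thm2}. The lower bound for $\gamma$ uses a slowly decaying ground state, an idea of Davies and Simon \cite{DS}. For $\alpha<\frac14$ we build a chain of growing clusters of embedded eigenstates of Wigner--von Neumann type. A related chain, with time dependent couplings, was used by Tran et al.\ \cite{Tr} for lattice particles with long range hopping, where the threshold $a=1$ also appears. For $\alpha=\frac12$ we send a pulse through several Kronig--Penney combs. Two facts about $(-\Delta)^\alpha$ are proved in the Appendix.

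\section{Weighted estimates for the Schr\"odinger group}\label{sec2}

Let $H_0=(-\Delta)^\alpha$, and let $\mathcal H^s$ be the $L^2$ Sobolev spaces. We use two published facts about $V\in K_{2\alpha}(\R^n)$. First, $V$ is form bounded with respect to $H_0$ with relative bound zero \cite[Theorem 4.2]{ZY}. Hence
\begin{equation}\label{form}
\|L^{\pm1/2}f\|_2\simeq\|f\|_{\mathcal H^{\pm\alpha}}.
\end{equation}
Second, by \cite[Theorems 1.2 and 1.3]{HWZD}, the heat kernel satisfies
\begin{equation}\label{heat}
|e^{-L/\lambda}(x,y)|\le C\,\Gamma_r(x-y),\qquad \lambda\ge1,\quad r=\lambda^{-1/a}.
\end{equation}

Fix $x_0\in\R^n$, $\lambda\ge1$ and $R\ge\lambda^{-1/a}$, and set
$$
\omega=\omega_R=\la(x-x_0)/R\ra^{-(n+a)/2},\qquad \rho=R\lambda^{1/a},\qquad \kappa=\min\{a,1\}.
$$
Then $\A_Rf(x_0)=R^{-n/2}\|\omega f\|_2$. Proposition \ref{propA1} gives an operator $\E$ such that
\begin{equation}\label{conj}
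\omega Lu=(L+\E)\omega u\quad\text{in }\mathcal H^{-\alpha},\qquad u\in\mathcal H^\alpha,
\end{equation}
\begin{equation}\label{Ebound}
|(\E f,g)|\le C\|m^{1/2}\hat f\|_2\|m^{1/2}\hat g\|_2,\qquad m(\xi)=R^{-a}\la R\xi\ra^{a-1}.
\end{equation}
In particular $\|\E\|_{L^2,L^2}\le CR^{-a}$ if $a\le1$. Put $\|f\|_{(\lambda)}=\|(L+\lambda)^{1/2}f\|_2$. Since $m(\xi)\le C\rho^{-\kappa}(|\xi|^a+\lambda)$, we get from \eqref{form}
\begin{equation}\label{Eform}
|(\E f,g)|\le C_0\rho^{-\kappa}\|f\|_{(\lambda)}\|g\|_{(\lambda)}.
\end{equation}
Multiplying $R$ by a constant changes $\omega$ by a bounded factor. So we may assume in this section that $C_0\rho^{-\kappa}\le\frac12$. For $u\in D(L)$, pairing \eqref{conj} with $\omega u$ then gives $\|\omega u\|_{(\lambda)}^2\le2\|\omega(L+\lambda)u\|_2\|\omega u\|_2$. Therefore
\begin{equation}\label{ell}
\|\omega u\|_{(\lambda)}\le2\lambda^{-1/2}\|\omega(L+\lambda)u\|_2.
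\end{equation}

\begin{lemma}\label{lem21}
We have $\|\omega\phi(L/\lambda)f\|_2\le C\|\omega f\|_2$, uniformly in $x_0$, $\lambda\geq1$, $R\ge\lambda^{-1/a}$, and $\phi$ in a bounded subset of $C_c^\infty(0,\infty)$.
\end{lemma}

\begin{proof}
Let $A=\lambda(L+\lambda)^{-1}$. By \eqref{conj},
$$
\omega Af-A\omega f=-(L+\lambda)^{-1}\E\omega Af.
$$
By \eqref{Eform} and \eqref{ell}, the right side has norm at most $C\rho^{-\kappa}\|\omega f\|_2$. As $A$ is self-adjoint, Gronwall's inequality yields
$$
\|\omega_Re^{i\tau A}f\|_2\le e^{C|\tau|\rho^{-\kappa}}\|\omega_Rf\|_2.
$$
Apply this with $R'=\la\tau\ra^{1/\kappa}R$ in place of $R$. Since $\omega_R\le\omega_{R'}\le(R'/R)^{(n+a)/2}\omega_R$, we find
$$
\|\omega_Re^{i\tau A}f\|_2\le C\la\tau\ra^{(n+a)/(2\kappa)}\|\omega_Rf\|_2.
$$
Finally $\phi(L/\lambda)=G(A)$ with $G(s)=\phi(s^{-1}-1)\in C_c^\infty(0,1)$, and Fourier inversion finishes the proof.
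\end{proof}

\begin{proof}[The proof of Theorem \ref{thm3}]
Let $u(s)=e^{-isL}\phi(L/\lambda)f$, $v=\omega u$ and $v_1=\omega L^{-1}u$.

\textbf{Step 1.} Choose $\tilde\phi\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $\phi$. Lemma \ref{lem21}, applied to the functions $\sigma\mapsto\sigma^{\pm1}\tilde\phi(\sigma)$, gives $\|\omega L^{\pm1}u\|_2\le C\lambda^{\pm1}\|v\|_2$. Thus by \eqref{ell},
\begin{equation}\label{vv}
\|v\|_{(\lambda)}\le C\lambda^{1/2}\|v\|_2,\qquad \|v_1\|_{(\lambda)}\le C\lambda^{-1/2}\|v\|_2.
\end{equation}

\textbf{Step 2.} We claim that
\begin{equation}\label{rate}
|(\E v,v)|\le C(\lambda\rho^{-1}+\lambda\rho^{-2a}+\rho^{-a})\|v\|_2^2.
\end{equation}
For $a\ge1$ this follows from \eqref{Eform} and \eqref{vv}. Let $a<1$. By \eqref{conj}, $v=Lv_1+\E v_1$. Using \eqref{form}, \eqref{vv} and $R^{-a}\le\lambda$, we obtain
$$
\int\frac{|\hat v(\xi)|^2\,d\xi}{|\xi|^a+1+R^{-a}}\le C\|L^{1/2}v_1\|_2^2+CR^a\|\E v_1\|_2^2\le C\lambda^{-1}\|v\|_2^2.
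$$
If $|\xi|^a\le\lambda$, then $1\le\la R\xi\ra\le2\rho$. Since $R^{-a}=\lambda\rho^{-a}$,
\begin{align*}
\lambda^{-1}m(\xi)(|\xi|^a+1+R^{-a})&\le C\lambda^{-1}\big(R^{-2a}\la R\xi\ra^{2a-1}+R^{-a}\big)\\
&\le C(\lambda\rho^{-1}+\lambda\rho^{-2a}+\rho^{-a}).
\end{align*}
If $|\xi|^a>\lambda$, then $m(\xi)\le\lambda\rho^{-1}$. Now \eqref{rate} follows from \eqref{Ebound}.

\textbf{Step 3.} By \eqref{conj}, $\partial_sv=-i(L+\E)v$. Hence $|\frac d{ds}\|v\|_2^2|\le2|(\E v,v)|$. Condition \eqref{radius} implies $|t|(\lambda\rho^{-1}+\lambda\rho^{-2a}+\rho^{-a})\le3$. Gronwall's inequality and Lemma \ref{lem21} give $\|v(t)\|_2\le C\|v(0)\|_2\le C\|\omega f\|_2$.
\end{proof}

\section{$L^p$ estimates for the Schr\"odinger group}\label{sec3}

\begin{lemma}\label{lem31}
Let $0<r\le R$ and $2\le p\le\infty$.
\begin{itemize}
\item[(i)] $\A_rf(x)\le C\A_rf(y)$ if $|x-y|\le\sqrt n\,r$. Moreover $\A_R\A_rf\le C\A_Rf$ and $\|\A_rf\|_p\le C\|f\|_p$.
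\item[(ii)] $\|\A_rf\|_p\le C(R/r)^{n_p}\|\A_Rf\|_p$.
\item[(iii)] If $\lambda\ge1$ and $r=\lambda^{-1/a}$, then $|\phi(L/\lambda)f|\le C\A_rf$, uniformly for $\phi$ in a bounded subset of $C_c^\infty(0,\infty)$. Hence $\phi(L/\lambda)$ is uniformly bounded on $L^q$ for $1\le q\le\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the form of $\Gamma_r$, the bound $\Gamma_R*\Gamma_r\le C\Gamma_R$, and Young's inequality.

For (ii), note that $\A_rf\le(R/r)^{n/2}\A_Rf$, which settles $p=\infty$. On a cube $Q$ of side $R$, part (i) gives $\int_Q(\A_rf)^2\le C|Q|\inf_Q(\A_Rf)^2$. Therefore
$$
\int_Q(\A_rf)^p\le C(R/r)^{n(p-2)/2}\int_Q(\A_Rf)^p,
$$
and we sum over $Q$.

By \eqref{heat} and the Cauchy--Schwarz inequality, $|e^{-L/\lambda}h|\le C\A_rh$. Take $h=e^{L/\lambda}\phi(L/\lambda)f$ and apply Lemma \ref{lem21}. This proves the pointwise bound in (iii). The $L^q$ bounds follow from (i) and duality.
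\end{proof}

\begin{proof}[The proof of Theorem \ref{thm1}]
By duality we may assume $2<p\le\infty$ and $f\in L^2\cap L^\infty$.

\textbf{Step 1.} The dyadic pieces. Let $r_k=2^{-k}$ and $\lambda_k=2^{ak}$. Choose $\phi,\tilde\phi\in C_c^\infty(0,\infty)$ with $\sum_{k\ge0}\phi(s/\lambda_k)=1$ for $s\ge1$, and with $\tilde\phi=1$ on the support of $\phi$. Put
$$
f_k=\tilde\phi(L/\lambda_k)f,\quad h_k=e^{-itL}\tilde\phi(L/\lambda_k)f_k,\quad g_k=L^{-\beta}\phi(L/\lambda_k)h_k.
$$
Then $e^{-itL}L^{-\beta}f=\sum_kg_k$ in $L^2$. Interpolating between the spectral theorem for $p=2$ and Lemma \ref{lem31}(iii) for $p=\infty$, we get
\begin{equation}\label{lp}
\big\|(\|f_k\|_p)_{k\geq0}\big\|_{\ell^p}\le C\|f\|_p.
\end{equation}
Let
$$
\rho_k=2\lambda_k^{\max\{1,\frac1{2a}\}}(1+|t|)^{\max\{1,\frac1a\}},\qquad R_k=\rho_kr_k.
$$
Theorem \ref{thm3} and Lemma \ref{lem31}(iii) give
\begin{equation}\label{hk}
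\A_Rh_k\le C\A_Rf_k\qquad(R\ge R_k),
\end{equation}
\begin{equation}\label{gk}
|g_k|\le C\lambda_k^{\beta_p-\beta}(1+|t|)^{\gamma_p}\rho_k^{-n_p}\A_{r_k}h_k.
\end{equation}
By \eqref{hk} and Lemma \ref{lem31}, $\|\rho_k^{-n_p}\A_{r_k}h_k\|_p\le C\|f\|_p$. Summing \eqref{gk} proves the theorem for $\beta>\beta_p$.

\textbf{Step 2.} The endpoint. Let $p<\infty$ and $\beta=\beta_p$. Let $\mathbb E_k$ denote averaging over the dyadic cubes of side $r_k$, and set $G_k=\rho_k^{-n_p}\mathbb E_k\A_{r_k}h_k$. By \eqref{gk} and Lemma \ref{lem31}(i), it suffices to prove $\|G\|_p\le C\|f\|_p$ for every finite sum $G=\sum_{k\le N}G_k$.

Write $S_l=\sum_{k\le l}G_k$ and $S_{-1}=0$. Then $S_l$ is constant on the dyadic cubes of side $r_l$, and so
\begin{align*}
\int G^p&\le p\sum_k\int G_kS_k^{p-1}=p\sum_l\int(S_l^{p-1}-S_{l-1}^{p-1})\sum_{k\ge l}\mathbb E_lG_k\\
&\le p\int G^{p-1}\sup_l\sum_{k\ge l}\mathbb E_lG_k.
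\end{align*}
This gives Garsia's inequality $\|G\|_p\le p\|\sup_l\sum_{k\ge l}\mathbb E_lG_k\|_p$.

For $l\le k$, Lemma \ref{lem31}(i) shows that $\mathbb E_lG_k\le C\rho_k^{-n_p}\A_{r_l}h_k$. If $r_l\le R_k$, then Lemma \ref{lem31}(ii) and \eqref{hk} give
$$
\|\mathbb E_lG_k\|_p\le C2^{-(k-l)n_p}\|f_k\|_p.
$$
If $r_l>R_k$, then \eqref{hk} gives $\mathbb E_lG_k\le C\rho_k^{-n_p}(\mathcal M|f_k|^2)^{1/2}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence
$$
\sup_l\sum_{k\ge l}\mathbb E_lG_k\le\sum_{j\ge0}\Big(\sum_{k\geq j,\ r_{k-j}\le R_k}(\mathbb E_{k-j}G_k)^p\Big)^{1/p}+C\sum_k\rho_k^{-n_p}(\mathcal M|f_k|^2)^{1/2}.
$$
Since $p>2$, \eqref{lp} bounds the $L^p$ norm of the right side by $C\|f\|_p$.
\end{proof}

\section{The growth order and a uniformity lemma}\label{sec4}

From now on we assume the hypothesis of Theorem \ref{thm2}. By duality we take $1\le p<2$. Write $H_V=H_0+V$ and $\e=(1,0,\dots,0)$. Fix $\psi\in C_c^\infty(0,\infty)$ with $\psi=1$ on $[\frac12,\frac32]$. Fix also $F\in C_c^\infty(-\frac12,\frac12)$ with $0\le F\le1=F(0)$.

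Apply Lemma \ref{lem31}(iii) to $s^\beta\psi(s-M/\lambda)$. Together with \eqref{main}, this shows that for each $V\in K_{2\alpha}$ there is an integer $N$ with
\begin{equation}\label{loc}
\|e^{-itH_V}\psi(H_V/\lambda)\|_{L^p,L^p}\le N\lambda^\beta(1+|t|)^\gamma,\qquad t\in\R,\ \lambda\ge N.
\end{equation}

Consider first $V=0$ and $a\ne1$, so that the Hessian of $|\xi|^a$ is nondegenerate. Let $0\ne\hat f\in C_c^\infty$ be supported where $\psi(|\xi|^a)=1$. Stationary phase gives $\|e^{-isH_0}f\|_{p'}\le Cs^{-n_p}$. Pairing $e^{-isH_0}\psi(H_0)f$ with $e^{-isH_0}f$ and rescaling \eqref{loc}, we obtain $cs^{n_p}\le\lambda^\beta(1+s/\lambda)^\gamma$. The choices $\lambda=s$ and $\lambda=N$ give the classical conditions
\begin{equation}\label{free}
\beta\ge n_p,\qquad\gamma\ge n_p\qquad(a\ne1).
\end{equation}

\begin{prop}\label{propgamma}
Let $0<a\le1$. There is a bounded potential for which \eqref{main} implies $\gamma\ge n_p/a$.
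\end{prop}

\begin{proof}
Let $u(x)=\la x\ra^{-n/2}/\ln(e+|x|^2)\in L^2$. We have $|\nabla^2u|\le Cu$ and $\Gamma_1*u\le Cu$. The singular integral formula for $H_0$ therefore shows that $V=-H_0u/u$ is bounded. Clearly $Hu=0$.

For $v=uh\in\mathcal H^\alpha$ we have the ground state inequality (compare \cite{FLS})
\begin{equation}\label{gsr}
(Hv,v)\ge c\iint\frac{|h(x)-h(y)|^2}{|x-y|^{n+a}}u(x)u(y)\,dx\,dy.
\end{equation}
Indeed, for $v\in C_c^\infty$ one integrates the identity
$$
|v(x)-v(y)|^2=u(x)u(y)|h(x)-h(y)|^2+(u(x)-u(y))\big((u|h|^2)(x)-(u|h|^2)(y)\big)
$$
against $|x-y|^{-n-a}$. The general case follows from Fatou's lemma.

Let $A_0=\{|x|<1\}$ and $A_j=\{2^{j-1}\le|x|<2^j\}$ for $j\geq1$. For $\tau\ge1$ put
$$
f=\frac{1_{A_0}}{|A_0|u},\qquad v=F(\tau H)f=uh,
$$
and let $h_j$ be the mean of $h$ over $A_j$. The spectral theorem gives
$$
h_0=(v,f)\ge(f,u)^2\|u\|_2^{-2}=\|u\|_2^{-2},\qquad (Hv,v)\le C/\tau.
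$$
By \eqref{gsr}, $|h_{j+1}-h_j|^2\le C(j+1)^22^{ja}/\tau$. Take $\tau=C_1J^22^{Ja}$ with $C_1$ large. Then $|h_J|\ge h_0/2$, and so $\|v\|_p\ge c2^{Jn_p}/J$.

On the other hand, $F(\tau H)=G(H)(H+M)^{-\beta}$ with $G(s)=F(\tau s)(s+M)^\beta$, and $\int|\hat G(t)|(1+|t|)^\gamma dt\le C\tau^\gamma$. Thus \eqref{main} gives $\|v\|_p\le C\tau^\gamma$. Letting $J\to\infty$, we find $a\gamma\ge n_p$.
\end{proof}

The next lemma lets us work with potentials that depend on the energy. Put
$$
\|V\|_{\mathcal K}=\sup_x\int_{|x-y|<1}w_\alpha(x-y)|V(y)|\,dy.
$$

\begin{lemma}\label{lemunif}
Let $0<a\le1$. There are $\eps_*>0$ and $N_*$ with the following property. If $W$ is real and bounded, $\lambda\ge N_*$, and $\|\lambda W(\lambda^{1/a}\cdot)\|_{\mathcal K}\le\eps_*$, then
\begin{equation}\label{unif}
\|e^{-isH_W}\psi(H_W)\|_{L^p,L^p}\le N_*\lambda^\beta(1+|s|/\lambda)^\gamma,\qquad s\in\R.
\end{equation}
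\end{lemma}

\begin{proof}
Let $X\subset K_{2\alpha}$ be the Banach space obtained by closing the real, bounded, compactly supported functions in $\|\cdot\|_{\mathcal K}$. Let $X_N$ be the set of $V\in X$ satisfying \eqref{loc}. Then $X=\bigcup_NX_N$.

The bound \eqref{loc} is preserved by translations, and by strong resolvent limits (use Fatou's lemma). The kernel of $(1+H_0)^{-1}$ is $O(w_\alpha(x))$ for $|x|<1$ and $O(|x|^{-n-a})$ for $|x|\geq1$. So Schur's test gives
$$
\int|V||f|^2\le C\|V\|_{\mathcal K}\|f\|_{\mathcal H^\alpha}^2.
$$
Hence convergence in $X$ implies resolvent convergence, and each $X_N$ is closed. By Baire's theorem, some $X_{N_*}$ contains a ball of radius $2\eps_*$ whose centre $V_0$ is bounded and compactly supported.

Let $V$ be bounded with $\|V\|_{\mathcal K}\le\eps_*$. By translation invariance, $V_0(\cdot-j\e)+1_{\{|x|<j\}}V\in X_{N_*}$ for all $j$. These potentials are uniformly bounded and tend to $V$ pointwise. So $V$ satisfies \eqref{loc} with $N=N_*$. Take $V=\lambda W(\lambda^{1/a}\cdot)$ and rescale.
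\end{proof}

\section{The smoothing exponent for $\alpha<\frac14$}\label{sec5}

In this section $0<a<\frac12$, and $q$ is the positive kernel of Proposition \ref{propA2}. We first construct a state at energy $1$ that is trapped by a weak potential. The construction uses Pr\"ufer variables, as is customary for embedded eigenvalues (see \cite{KLS}).

\begin{lemma}\label{lemtrap}
For all small $\eps>0$ there are real bounded functions $\varphi,g$, supported in the ball $|x|\le\ell=C_1\eps^{-1}\ln\eps^{-1}$, such that $\Psi=\alpha^{-1}\varphi+q*g$ has the following properties.
\begin{itemize}
\item[(i)] $(H_0-1)\Psi=g$.
\item[(ii)] $q*g>0$ everywhere, and $|g|\le\eps\Psi$ wherever $g\ne0$.
\item[(iii)] $\|\varphi\|_2+\|g\|_2\le C$, $\int|g|\le2\int g$, and $\int g\ge c\eps^{1-n/2}$.
\end{itemize}
The constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
Let $\nu=(n-1)(n-3)/4$, and fix $r_0\ge1$ with $|\nu|\le r_0^2/4$. For $r=|x|\le r_0$, let $\varphi_0$ be the regular radial solution of $-\Delta\varphi_0=\varphi_0$ with $\varphi_0(0)=1$. Write $y=r^{(n-1)/2}\varphi_0=A\sin\theta$ and $y'=A\cos\theta$ with $A>0$. Continue $\varphi_0$ to $r>r_0$ by solving
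$$
\theta'=1-\frac\nu{r^2}\sin^2\theta+\eps b(\theta)\sin\theta,\qquad
\frac{A'}A=\frac\nu{r^2}\sin\theta\cos\theta-\eps b(\theta)\cos\theta,
$$
where $b(\theta)=(\sin\theta)_+(\cos\theta)_+$. These equations give $y'=A\cos\theta$ and $y''=(\nu r^{-2}-1)y-\eps Ab(\theta)$. Therefore
$$
g_0:=(-\Delta-1)\varphi_0=\eps1_{\{r>r_0\}}r^{-(n-1)/2}Ab(\theta),\qquad0\le g_0\le\eps(\varphi_0)_+.
$$
Since $\frac12\le\theta'\le\frac32$, we have $ce^{-\eps r}\le A\le Ce^{-c\eps r}$ for $r\geq r_0$. It follows that
$$
\|\varphi_0\|_2^2\le C\eps^{-1},\qquad\int_{r\le1/\eps}g_0\ge c\eps^{(1-n)/2},\qquad\int_{r\le r_0+13}g_0\ge c\eps.
$$

Let $\chi$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Set
$$
\varphi=\eps^{1/2}\chi(r-\ell)\varphi_0,\qquad g=(-\Delta-1)\varphi.
$$
Then (i) follows from Proposition \ref{propA2}. For $r\le\ell-1$ we have $g=\eps^{1/2}g_0$. If $C_1$ is large, then $|\varphi|+|g|\le\eps^{n+5}$ on the shell $\ell-1<r\le\ell$. This gives (iii).

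The shell contributes $O(\eps^{n+5}\ell^{n+a}\la x\ra^{-n-a})$ to $q*g$. The rest contributes at least $c\eps^{3/2}\la x\ra^{-n-a}$. Hence $q*g\ge c'\eps^{3/2}\la x\ra^{-n-a}$. On the shell we get $\Psi\ge\eps^{n+4}\ge|g|/\eps$. At the other points where $g\ne0$, we have $0<g\le\eps\varphi\le\eps\Psi$. This proves (ii).
\end{proof}

By (iii) and Proposition \ref{propA2}, uniformly in $\eps$,
\begin{equation}\label{tail}
\Psi(x)=(c_q+o(1))|x|^{-n-a}\int g\qquad\text{as }|x|/\ell\to\infty.
\end{equation}

\begin{prop}\label{propsmall}
If $0<a<\frac12$, then $\beta\ge n_p/(2a)$.
\end{prop}

\begin{proof}
Fix $0<\delta<a/n$ and an integer $K\ge1/\delta$. We let $R\to\infty$. Constants may depend on $\delta$ and $K$.

We use Lemma \ref{lemtrap} twice. The \emph{small trap} $(\Psi^s,g^s)$ has radius $\ell_s$ and a fixed parameter $\eps_s$, chosen so that $\eps_s\ell_s^a$ is small compared with $\eps_*$. The \emph{large trap} $(\Psi^l,g^l)$ has parameter $R^{-a}$ and radius $\ell_l=O(R^a\ln R)$. Put $m_s=\int g^s$ and $m_l=\int g^l\ge cR^{-a+an/2}$.

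\textbf{Step 1.} The potential. Set
$$
d=R^{a/n},\quad\Lambda=R^{a+\delta},\quad\mu=\frac{n-a-n\delta}K,\quad R_j=dR^{j\mu/n+2\delta}\quad(0\le j\le K).
$$
Note that $R_K=R^{1+\delta}$. For $0\le j<K$, let $Z_j$ consist of $N_j=\lceil R^{j\mu}\rceil$ points of $d\Z^n$ within distance $CdN_j^{1/n}=o(R_j)$ of $R_j\e$. Let
\begin{align*}
Z_K&=\{y\in d\Z^n:\ |y-R_K\e|\le R,\ \operatorname{dist}(y,\Lambda\Z^n)\le R^a\},\\
Z_{K+1}&=\{y\in\Lambda(\Z^n+\tfrac12\e):\ |y-R_K\e|\le2R\}.
\end{align*}
These two sets have cardinalities
$$
N_K\simeq R^{a(n-1)}(R/\Lambda)^n=R^{K\mu},\qquad N_{K+1}\simeq(R/\Lambda)^n.
$$
Place a small trap at each point of $Z_0,\dots,Z_K$, and a large trap at each point of $Z_{K+1}$. Their balls are disjoint for large $R$. For $j\le K$ define
$$
\Psi_j=N_j^{-1/2}\sum_{y\in Z_j}\Psi^s(\cdot-y),\qquad G_j=N_j^{-1/2}\sum_{y\in Z_j}g^s(\cdot-y).
$$
Define $\Psi_{K+1}$ and $G_{K+1}$ in the same way from the large trap. By disjointness and $q\in L^1$, we have $\|\Psi_j\|_2\le C$.

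Now let $\Psi=\sum_{j=0}^{K+1}\Psi_j$. Put $U_j=G_j/\Psi$ where $G_j\ne0$, and $U_j=0$ elsewhere. Each trap function is positive outside its own ball. So Lemma \ref{lemtrap}(ii) gives $|U_j|\le\eps_s$ for $j\le K$, and $|U_{K+1}|\le R^{-a}$. With $U=\sum_jU_j$ and $H=H_0-U$, we have $H\Psi=\Psi$.

We next bound $\int|U(y)||x-y|^{a-n}dy$. The small trap nearest to $x$ contributes at most $C(n,a)\eps_s\ell_s^a\le\eps_*/2$. The other small traps contribute $O(d^{a-n}N_K^{a/n})=O(R^{-a\delta})$. The large traps contribute
$$
O\big(R^{-a}(N_{K+1}\ell_l^n)^{a/n}\big)=O\big((\ell_l/\Lambda)^a\big)=o(1).
$$
Thus Lemma \ref{lemunif} applies to $W=-U$ for every $\lambda\ge N_*$. Take $\lambda=N_*+|s|$ in \eqref{unif} and use Fourier inversion. We obtain
\begin{equation}\label{Ftau}
\|F(\tau(H-1))\|_{L^p,L^p}\le C\tau^\beta,\qquad\tau\ge1.
\end{equation}

\textbf{Step 2.} The coupling between clusters. For $i\le K$ let $\Phi_i=\sum_{j\le i}\Psi_j$ and $u_i=N_i^{-1/2}U_i$, so that $\|u_i\|_2\le C$. Since $(H_0-1)\Psi_j=U_j\Psi$,
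\begin{equation}\label{flux}
(H-1)\Phi_i=\sum_{j\le i<k}(U_j\Psi_k-U_k\Psi_j).
\end{equation}
For $j<k\le K$, \eqref{tail} gives
$$
U_j\Psi_k-U_k\Psi_j=c_qm_s(N_jN_k)^{1/2}R_k^{-n-a}\big(u_j-u_k+o(1)\big),
$$
where $o(1)$ refers to the $L^2$ norm. For $j<K$, the term with $k=K+1$ has $L^2$ norm at most
$$
CN_j^{1/2}R_K^{-n-a}\big(m_lN_{K+1}^{1/2}+\|U_{K+1}\|_2\big)=o\big((N_jN_K)^{1/2}R_K^{-n-a}\big).
$$
Here we used
$$
m_lN_{K+1}^{1/2}=(U_{K+1},\Psi)\le C\|U_{K+1}\|_2\le CR^{n/2-a}=o(N_K^{1/2}).
$$
At each step in the index, $N_j$ increases and $N_k^{1/2}R_k^{-n-a}$ decreases by a positive power of $R$. So for $i<K$ the pair $(i,i+1)$ dominates in \eqref{flux}:
\begin{equation}\label{flux1}
(H-1)\Phi_i=J_i\big(u_i-u_{i+1}+o(1)\big),\qquad J_i=c_qm_s(N_iN_{i+1})^{1/2}R_{i+1}^{-n-a}.
\end{equation}

Now let $i=K$. The support of $U_K$ lies within $o(\Lambda)$ of $\Lambda\Z^n$, and $\ell_l=o(\Lambda)$. On that support, \eqref{tail} gives
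$$
\Psi_{K+1}=(c_1+o(1))m_lN_{K+1}^{-1/2}\Lambda^{-n-a},\qquad c_1=c_q\sum_{y\in\Z^n}|y+\tfrac12\e|^{-n-a}.
$$
Put $J_K=c_1m_l(N_K/N_{K+1})^{1/2}\Lambda^{-n-a}$. For $j<K$ we have
$$
\|U_j\Psi_{K+1}\|_2\le CJ_KN_{K+1}(\Lambda/R)^{n+a}=o(J_K).
$$
Hence
\begin{equation}\label{flux2}
(H-1)\Phi_K=J_K\big(u_K-u_{K+1}+o(1)\big),\qquad u_{K+1}:=J_K^{-1}U_{K+1}\Phi_K.
\end{equation}
Each point of $\Lambda\Z^n$ has $O(R^{a(n-1)})$ points of $Z_K$ near it. So on the support of $U_{K+1}$ we have $0<\Phi_K\le CN_K^{-1/2}R^{a(n-1)}\Lambda^{-n-a}$; the terms $\Psi_j$ with $j<K$ are only $O(N_K^{1/2}R^{-n-a})$ there. This gives
$$
|u_{K+1}|\le CR^{-a}m_l^{-1}N_{K+1}^{-1/2}\le CR^{-n/2+n\delta/2}.
$$
As $u_{K+1}$ is supported in a ball of radius $3R$,
\begin{equation}\label{spread}
\|u_{K+1}\|_{p'}\le CR^{-n_p+n\delta/2}.
\end{equation}

Finally we bound the couplings from below. For $i<K$, use $N_i\ge cN_{i+1}R^{-n\delta}$, $R_{i+1}^n\simeq N_{i+1}R^{a+2n\delta}$ and $R_{i+1}\le R^{1+\delta}$. For $i=K$, use $J_K\ge cR^{-3a/2-a^2-(n+a)\delta}$. Since $a<\frac12$, we get in both cases
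\begin{equation}\label{J}
J_i\ge cR^{-2a-3n\delta}.
\end{equation}

\textbf{Step 3.} The lower bound. Let $\tau=R^{2a+4n\delta}$ and $v=F(\tau(H-1))u_0$. Then $\|v\|_2\le C$ and $\|(H-1)v\|_2\le C/\tau$. Since $H\Psi=\Psi$ and $F\ge0$,
$$
(v,u_0)\ge(u_0,\Psi)^2\|\Psi\|_2^{-2}=m_s^2\|\Psi\|_2^{-2}\ge c.
$$
Pair \eqref{flux1} and \eqref{flux2} with $v$. By \eqref{J}, the left sides give $O(1/\tau)=o(J_i)$. Hence $(v,u_{i+1})=(v,u_i)+o(1)$ for $0\le i\le K$, and so $|(v,u_{K+1})|\ge c/2$.

We have $\|u_0\|_p\le C$, because $N_0=1$. Now \eqref{Ftau} and \eqref{spread} imply
$$
(2a+4n\delta)\beta\ge n_p-n\delta/2.
$$
Let $\delta\to0$.
\end{proof}

\section{The smoothing exponent for $\alpha=\frac12$}\label{sec6}

\begin{prop}\label{propwave}
If $a=1$, then $\beta\ge n_p$.
\end{prop}

\begin{proof}
Fix an integer $K\ge1$, and let $P\to\infty$ through the integers. Constants may depend on $K$. Set
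$$
B=100P,\quad\lambda=B^{K+5},\quad\ell_j=\lambda+B^{j+3}\ \ (1\le j\le K),\quad m=P^{-2},\quad N=2P^5.
$$
Define $y_1=0$ and $y_{i+1}=y_i+\ell_j$ for $(j-1)N<i\le jN$. Let $\Lambda=y_{KN+1}\simeq P^5\lambda$. Fix a real even $b\in C_c^\infty(-1,1)$ with $\hat b(0)=0$ and $\hat b(2)=1$, and put
$$
W(x)=m\sum_{i=1}^{KN}b(x_1-y_i),\qquad H=H_0+W.
$$
Then $\|\lambda W(\lambda\cdot)\|_{\mathcal K}\le Cm\ln\lambda\to0$, so \eqref{unif} holds.

\textbf{Step 1.} One bump. In Steps 1 and 2 the variable $x$ is real and $D=-i\,d/dx$. Let $\xi=(k,\xi')$ satisfy $|\xi-\e|\le m$, and set
$$
E=|\xi|,\qquad h=(D^2+|\xi'|^2)^{1/2},\qquad Q=(h+E)^{-1}.
$$
The operator $Q$ is Lipschitz in $\xi$ in the $L^2$ operator norm. Its kernel is real, even and integrable. It is also $O(x^{-2})$ uniformly in $\xi$, since the second derivative of the symbol is a measure of bounded mass.

Given $(c_+,c_-)\in\mathbb C^2$, a Neumann series gives the unique $v\in L^2(-1,1)$ such that
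\begin{align*}
v&=\varphi-Qg\ \text{ on }(-1,1),\qquad\text{where }g=mbv\text{ and}\\
\varphi(x)&=c_+e^{ikx}+c_-e^{-ikx}+\frac{2E}k\int_{-\infty}^x\sin(k(x-y))g(y)\,dy.
\end{align*}
We have $(D^2-k^2)\varphi=-2Eg$. For $x>1$, $\varphi=c_+'e^{ikx}+c_-'e^{-ikx}$ with
$$
c_\pm'=c_\pm\pm\frac E{ik}\int e^{\mp iky}g(y)\,dy.
$$
Since the equation is real, the map $(c_+,c_-)\mapsto(c'_+,c'_-)$ has a matrix $\mathcal T=\left(\begin{smallmatrix}z&w\\ \bar w&\bar z\end{smallmatrix}\right)$.

For two solutions, the integral $\int\varphi_1g_2=m\int bv_1v_2+\int(Qg_1)g_2$ is symmetric in the indices. So their Wronskian is the same on both sides of the bump, and $\det\mathcal T=|z|^2-|w|^2=1$.

We now expand the Neumann series, using $\hat b(0)=0$, $\hat b(2)=1$ and $|\xi-\e|\le m$. This gives $|w|^2=m^2+O(m^3)$ and $z=1+z_2m^2+O(m^3)$, with $z_2$ independent of $\xi$ and $m$. Therefore, with $c_0=\operatorname{Im}z_2$,
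$$
z=(1+m^2/2)e^{ic_0m^2}+O(m^3).
$$

\textbf{Step 2.} The combs. Suppose that $k\ell_j\in[\frac\pi6,\frac\pi3]+2\pi\Z$ for all $j$. Near $y_i$ we use the basis $e^{\pm ik(x-y_i)}$. In the $j$-th comb, the passage from one bump to the next is then given by
$$
\mathcal T_j=\operatorname{diag}(e^{ik\ell_j},e^{-ik\ell_j})\,\mathcal T.
$$
This matrix has determinant $1$ and real half trace $(1+m^2/2)\cos(k\ell_j+c_0m^2)+O(m^3)$. So its eigenvalues are $e^{\pm i\kappa_j}$, where $\kappa_j$ is real and
$$
\kappa_j=k\ell_j+c_0m^2-\tfrac12m^2\cot(k\ell_j)+O(m^3).
$$
Its eigenvectors are within $O(m)$ of the coordinate vectors. Hence
$$
\mathcal T_j^l=\operatorname{diag}(e^{il\kappa_j},e^{-il\kappa_j})+O(m),\qquad\text{uniformly in }l.
$$

Start with $(c_+,c_-)=(1,0)$ at $y_1$, and apply Step 1 at each bump in turn. We obtain a uniformly bounded function $\varphi$, and sources $g_i$ supported near $y_i$ with $\|g_i\|_2\le Cm$. They satisfy $(D^2-k^2)\varphi=-2Eg$, where now $g=\sum_ig_i$. Since $Nm^2=2P$ and $Nm^3=2/P$,
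$$
\varphi=\begin{cases}e^{ikx},&x<-1,\\ (\Theta(k)+O(P^{-1}))e^{ikx}+O(P^{-1})e^{-ikx},&x>\Lambda,\end{cases}
$$
with coefficients independent of $x$, and with
$$
\Theta(k)=e^{2ic_0KP}\prod_{j=1}^Ke^{-iP\cot(k\ell_j)}.
$$

Put $v=\varphi-Qg$. The identities $h-E=Q(D^2-k^2)=(h+E)-2E$ give $(h-E)v=-g$. Therefore
$$
r:=(h+W-E)v=-m\sum_ib(\cdot-y_i)\sum_{l\ne i}Qg_l,\qquad\|r\|_2^2\le CN\lambda^{-4}.
$$
The part $v'=1_{[-1,\Lambda]}\varphi-Qg$ of $v$ satisfies $\|v'\|_2^2\le C\Lambda$.

\textbf{Step 3.} Wave packets. Fix nonzero smooth functions $\zeta$ and $\chi$. Here $\zeta$ is supported in the unit ball, and $\chi$ is $2\pi$-periodic and supported in $(\frac\pi6,\frac\pi3)+2\pi\Z$. Let $T=P\Lambda$ and $Y\in[T,2T]$, and define
$$
\hat f(\xi)=e^{iY\xi_1}\zeta(P^2(\xi-\e))\prod_{j=1}^K\chi(\xi_1\ell_j),\qquad \hat f_+=\Theta(\xi_1)\hat f.
$$
Uniqueness of expansions in base $B$ shows that
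\begin{equation}\label{sep}
\text{the numbers }\sum_j\nu_j\ell_j,\quad\nu\in\Z^K,\ |\nu_j|\le10P,\quad\text{are }B^4\text{-separated}.
\end{equation}
Expanding $\chi$ and $|\chi|^2$ in Fourier series and using \eqref{sep}, we find
$$
\|f\|_p\le C,\qquad\|f\|_2\simeq P^{-n}.
$$
Until the end of this step, $o$ denotes a quantity of size $o(\|f\|_2)$, measured in $L^2$ if it is a function.

For a function $\sigma(x_1,\xi)$, put
$$
S_\sigma(s,x)=(2\pi)^{-n}\int e^{-is|\xi|+ix'\cdot\xi'}\sigma(x_1,\xi)\hat f(\xi)\,d\xi.
$$
Plancherel's theorem in $(Y,x')$ gives, for each $s$,
$$
\int\|S_\sigma(s)\|_2^2\,dY\le C\sup_\xi\|\sigma(\cdot,\xi)\|_2^2\,\|f\|_2^2.
$$
We have $\Lambda/T\to0$ and $TN\lambda^{-4}\to0$. So we can choose $Y\in[T,2T]$ such that
$$
\|S_{v'}(0)\|_2+\|S_{v'}(4T)\|_2+\int_0^{4T}\|S_r(s)\|_2\,ds=o.
$$
The function $u=S_v$ belongs to $C(\R;L^2)$ and solves $i\partial_su=Hu-S_r$ weakly. By Duhamel's formula, $u(4T)=e^{-4iTH}u(0)+o$.

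The $O(P^{-1})$ terms in $\varphi$ contribute $o$ to $u$, by Plancherel's theorem in $x$. Hence for $s=0$ and $s=4T$,
$$
u(s)=1_{\{x_1<-1\}}e^{-isH_0}f+1_{\{x_1>\Lambda\}}e^{-isH_0}f_++o.
$$
Differentiating in $\xi_1$, and using $1-\xi_1/|\xi|=O(P^{-4})$, we get for $\tilde f\in\{f,f_+\}$
$$
\|(x_1+Y-s)e^{-isH_0}\tilde f\|_2\le C(P\lambda+sP^{-4})\|f\|_2=o(T)\|f\|_2.
$$
So both waves are concentrated in $x_1<-1$ at $s=0$, and in $x_1>\Lambda$ at $s=4T$. It follows that $u(0)=f+o$ and $u(4T)=f_T+o$, where $f_T=e^{-4iTH_0}f_+$.

Also $\|(H-1)f\|_2\le Cm\|f\|_2$, so that $\psi(H)f=f+o$. Since $\|f_T\|_2=\|f\|_2$, we conclude that
\begin{equation}\label{pair}
|(e^{-4iTH}\psi(H)f,f_T)|\ge cP^{-2n}.
\end{equation}

\textbf{Step 4.} The size of $f_T$. Write $\chi(\theta)e^{-iP\cot\theta}=\sum_\nu d_\nu e^{i\nu\theta}$. On the support of $\chi$ we have $|\cot'|\le4$ and $\cot''\ne0$. So $|d_\nu|\le CP^{-1/2}$ by van der Corput's lemma. For $|\nu|>10P$, integration by parts gives $|d_\nu|\le C_l|\nu|^{-l}$ for every $l$.

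Fix $\zeta_0\in C_c^\infty(\{|\xi-\e|<\frac14\})$ equal to $1$ near $\e$, and let $k_T=e^{-4iTH_0}\mathcal F^{-1}\zeta_0$. Then $f_T$ is the convolution of a function of bounded $L^1$ norm with
$$
\sum_{\nu\in\Z^K}d_{\nu_1}\cdots d_{\nu_K}\,k_T\Big(x+\Big(Y+\sum_j\nu_j\ell_j\Big)\e\Big).
$$
The standard stationary phase bound for the wave kernel is
$$
|k_T(x)|\le CT^{-(n-1)/2}\la|x|-4T\ra^{-2},\qquad x_1\ge|x|/2.
$$
Outside this cone, $|k_T(x)|\le C_l(T+|x|)^{-l}$ for every $l$. Inside it, $\partial_1|x|\ge\frac12$. Hence the sum of $|k_T(x+y\e)|$ over any $1$-separated set of $y\in\R$ is $O(T^{-(n-1)/2})$. By \eqref{sep},
$$
\|f_T\|_\infty\le CP^{-K/2}T^{-(n-1)/2}\le CP^{5/2}\lambda^{-n/2}.
$$
Interpolation with $\|f_T\|_2\le C$ gives $\|f_T\|_{p'}\le CP^{5/2}\lambda^{-n_p}$.

Now combine \eqref{unif} and \eqref{pair}, using $T/\lambda\le CP^6$. We obtain $P^{-2n}\le C\lambda^{\beta-n_p}P^{6\gamma+5/2}$. As $\lambda\simeq P^{K+5}$, this forces
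$$
(n_p-\beta)(K+5)\le2n+6\gamma+\tfrac52.
$$
Since $K$ is arbitrary, $\beta\ge n_p$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm2}]
The bound $\gamma\ge\gamma_p$ follows from \eqref{free} for $a>1$, and from Proposition \ref{propgamma} for $a\le1$. The bound $\beta\ge\beta_p$ follows from Proposition \ref{propsmall} for $a<\frac12$, from Proposition \ref{propwave} for $a=1$, and from \eqref{free} in the remaining cases.
\end{proof}

\appendix
\section{Two facts about the fractional Laplacian}
\renewcommand{\theprop}{A.\arabic{prop}}

\begin{prop}\label{propA1}
Let $a>0$ and $\omega=\la(x-x_0)/R\ra^{-(n+a)/2}$. The operator $\E=\omega H_0\omega^{-1}-H_0$, defined on Schwartz functions, satisfies
$$
\|\la RD\ra^{s+1-a}\E f\|_2\le C_sR^{-a}\|\la RD\ra^sf\|_2,\qquad s\in\R.
$$
\end{prop}

The choice $s=(a-1)/2$ gives \eqref{Ebound}. The identity \eqref{conj} follows by density, since $\omega$ is a multiplier of every $\mathcal H^s$ and commutes with $V$.

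\begin{proof}
By scaling and translation we may take $R=1$ and $x_0=0$. Let $k$ be the convolution kernel of $H_0$. Away from the origin it is smooth and homogeneous of degree $-n-a$. The kernel of $\E$ is $k(x-y)(\omega(x)/\omega(y)-1)$. Take $\chi,\tilde\chi\in C_c^\infty$ with $\chi=1$ near $0$ and $\tilde\chi=1$ near the support of $\chi$.

The part coming from $\chi k$ is the pseudodifferential operator with amplitude
$$
\widehat{\chi k}(\xi)\,\tilde\chi(x-y)\big(\omega(x)/\omega(y)-1\big).
$$
This amplitude is of class $S^a_{1,0}$, uniformly in $x,y$, and it vanishes for $x=y$. By the standard calculus \cite[Chapter II]{Ta}, the operator has order $a-1$. So it maps $\mathcal H^s$ to $\mathcal H^{s+1-a}$.

The kernel of the other part, and each of its derivatives, is bounded by a multiple of
$$
\la x-y\ra^{-n-a}\big(1+\omega(x)/\omega(y)\big)\le C\la x-y\ra^{-n-a}+C\omega(x)\omega(y).
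$$
To see the inequality, note that $\omega(x)/\omega(y)$ is bounded if $\la y\ra\le2\la x\ra$, and that $|x-y|\ge\la y\ra/2$ otherwise. Since $\omega\in L^2$, the right side is the kernel of a bounded operator on $L^2$. Hence this part maps $\mathcal H^{-N}$ to $\mathcal H^N$ for every $N$.
\end{proof}

The splitting below is well known. We include the proof because we need the sign and the asymptotics of the remainder.

\begin{prop}\label{propA2}
Let $0<\alpha<1$. There is $q\in L^1(\R^n)$ such that
$$
\frac1{|\xi|^{a}-1}=\frac{\alpha^{-1}}{|\xi|^2-1}+\hat q(\xi).
$$
It satisfies $q(x)\ge c\la x\ra^{-n-a}$, and $|x|^{n+a}q(x)\to c_q>0$ as $|x|\to\infty$.
\end{prop}

\begin{proof}
The only pole of $(s^\alpha-1)^{-1}$ in $\mathbb C\setminus(-\infty,0]$ is $s=1$, with residue $\alpha^{-1}$. Cauchy's formula gives
$$
\frac1{s^\alpha-1}=\frac{\alpha^{-1}}{s-1}+\int_0^\infty\frac{\varrho(\mu)\,d\mu}{s+\mu},\qquad
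\varrho(\mu)=\frac{\mu^\alpha\sin\pi\alpha}{\pi|\mu^\alpha e^{i\pi\alpha}-1|^2}.
$$
Thus $q=\int_0^\infty\varrho(\mu)G_\mu\,d\mu$, where $G_\mu$ is the kernel of $(\mu-\Delta)^{-1}$. So $q$ is positive and radially decreasing, and $\int q=\int\varrho(\mu)\mu^{-1}d\mu<\infty$. By scaling and dominated convergence,
$$
|x|^{n+a}q(x)=\int_0^\infty|x|^{2\alpha}\varrho(\mu|x|^{-2})G_\mu(\e)\,d\mu\longrightarrow\frac{\sin\pi\alpha}\pi\int_0^\infty\mu^\alpha G_\mu(\e)\,d\mu>0.
$$
The lower bound for $q$ follows.
\end{proof}

\end{document}
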